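\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sess}{\sigma_{\textup{ess}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dirac operators on curves with straight ends]{An elementary approach to Dirac operators with $\delta$-shell interactions on curves with straight ends}
\author{Claude}
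\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrndt, Exner, Holzmann, and Tu\v{s}ek on the self-adjointness, the domain regularity, and the essential spectrum of two-dimensional Dirac operators with $\delta$-shell interactions on a smooth curve with straight ends. One argument covers all coupling constants, including the critical and the confining ones. The curve is straightened by an explicit map which is conformal up to an error quadratic in the distance to the curve, and this error is controlled by a weighted gradient estimate. Neither layer potentials on the curve nor boundary triples are needed.
\end{abstract}

\maketitle

\section{Introduction}

A potential concentrated on a curve is a convenient idealization of a thin barrier or a line defect in a Dirac material such as graphene. For a curve $\Gamma\subset\R^2$ with unit normal $\nu$, the model is given by the formal expression
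\begin{equation}\label{formal}
 -ic(\sigma\cdot\nabla)+mc^2\sigma_3+\big(\eta\sigma_0+\tau\sigma_3+i\lambda(\sigma\cdot\nu)\sigma_3\big)\delta_\Gamma .
\end{equation}
Here $m$ is the mass, $c$ is the speed of light, and the real constants $\eta,\tau,\lambda$ measure the electrostatic, Lorentz scalar, and anomalous magnetic parts of the interaction.

Closed curves were treated in \cite{BHOP20,CLMT23}. For certain \emph{critical} couplings the functions in the operator domain lose their Sobolev regularity, and even a compact curve can create essential spectrum. The straight line was analyzed by separation of variables in \cite{BHT23}, see also \cite{GL06}. Behrndt, Exner, Holzmann, and Tu\v{s}ek \cite[Theorem~2.3]{BEHT} then considered smooth curves with straight ends. For all couplings they proved self-adjointness, decided when the domain is regular, and found the essential spectrum. Their proof reduces the problem to $\Gamma$ by a boundary triple, compares singular integral operators on $\Gamma$ and on the line through expansions of Bessel functions, and then uses the results of \cite{BHT23,GL06}. The theorem is an input to the recent study of bound states in \cite{HLV26}. Critical couplings are investigated further in \cite{BCF26,BBHP26}, in the latter paper by boundary triples and pseudodifferential operators.

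Our purpose is to prove the whole of \cite[Theorem~2.3]{BEHT} by a change of variables. (The two theorems on bound states in \cite{BEHT} are separate results and are not discussed here.) The obstacle to such a proof is that a change of variables perturbs the first order terms, while in the critical case $\nabla f$ need not be square integrable for $f$ in the domain. Two observations remove it. First, $\dist(\cdot,\Gamma)\nabla f$ is always square integrable near $\Gamma$. Second, if $\gamma:\R\to\C$ is the arc-length parametrization of $\Gamma$, then
\[
 \Phi(s,t)=\gamma(s)+it\dot\gamma(s)-\tfrac12t^2\ddot\gamma(s)
\]
satisfies the Cauchy--Riemann equation up to $\mathcal O(t^2)$. In these coordinates the only troublesome error has the size $t^2|\nabla f|$. One factor $t$ makes it square integrable, and the other makes it tend to zero along singular sequences. All assertions can therefore be read off from the straight line.

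The individual tools are known. The map $\Phi$ is a truncated almost analytic extension of $\gamma$, a device going back to H\"ormander and Nirenberg; see \cite[Chapter~8]{DS99}. The conformal covariance of the Dirac operator is classical \cite{H74}, and it was applied to boundary problems in planar domains in \cite{BFSV17}. The weighted estimate is of Caccioppoli type. Comparison of the maximal domain with that of a model operator is central to \cite{BB12}, on which the treatment of local boundary and transmission conditions on compact manifolds in \cite{GUV} is based. The rotation of the spinors along $\Gamma$ is the one used in \cite{BEHT}. Our discussion of the line follows the method of \cite{BHT23}; we include it, in a form that also covers the confining couplings, so that the proof relies on textbook facts only. What we add is the transplantation estimate of Proposition~\ref{prop_E} and the resulting reduction to the line.

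Section~\ref{sec_main} contains the statement of the theorem. In Section~\ref{sec_prelim} we prove the weighted estimate, treat the line, and construct the transplantation. The proof is completed in Section~\ref{sec_proof}.

\subsection*{Notations}
We write $\sigma_0$ for the $2\times2$ identity matrix,
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and $\sigma\cdot x=\sigma_1x_1+\sigma_2x_2$. The plane is identified with $\C$, and $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$, $\langle x\rangle=(1+|x|^2)^{1/2}$. Function spaces consist of $\C^2$-valued functions unless indicated otherwise, and $\|\cdot\|$ is the $L^2$-norm. For a domain $\Omega\subset\R^2$, the space $H^r(\Omega)$ consists of the restrictions of the elements of $H^r(\R^2)$. Functions and Sobolev spaces on a curve are identified with those on $\R$ via the arc length. The letter $C$ denotes varying positive constants. We use Weyl's criterion: a real $z$ belongs to the essential spectrum $\sess(A)$ of a self-adjoint operator $A$ if and only if there is a \emph{singular sequence}, that is, $f_n\in\dom A$ with $\|f_n\|=1$, $f_n\rightharpoonup0$, and $(A-z)f_n\to0$.

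\section{Main result}\label{sec_main}

\subsection{Definition of the operator}

The class of curves is that of \cite{BEHT}.

\begin{hypothesis}\label{hyp}
The curve $\Gamma$ is the range of an injective $C^\infty$-map $\gamma:\R\to\C$ with $|\dot\gamma|=1$. There are $M>0$ and unit vectors $e_\pm$ with $e_+\neq-e_-$ such that $\dot\gamma(s)=e_\pm$ for $\pm s\geq M$. We put $\nu=-i\dot\gamma$ and label the two components $\Omega_\pm$ of $\R^2\setminus\Gamma$ so that $\nu$ is the outer normal of $\Omega_+$.
\end{hypothesis}

Derivatives of a function $f=f_+\oplus f_-$ are taken separately in $\Omega_+$ and $\Omega_-$, unless we say otherwise. Set
\[
 \cH_\Gamma:=\big\{f\in L^2(\R^2):(\sigma\cdot\nabla)f_\pm\in L^2(\Omega_\pm)\big\},\qquad
 \cH^r_\Gamma:=H^r(\Omega_+)\oplus H^r(\Omega_-).
\]
Thus $\cH^r_\Gamma=H^r(\R^2\setminus\Gamma)$, and $\cH_\Gamma$ is a Hilbert space with the graph norm of $\sigma\cdot\nabla$. The traces $T_\pm f=f_\pm|_\Gamma$, defined on $\cH^1_\Gamma$, have unique continuous extensions $T_\pm:\cH_\Gamma\to H^{-1/2}(\Gamma)$; a proof is included in Corollary~\ref{cor_trace}. For $m,\eta,\tau,\lambda\in\R$ and $c>0$, the operator associated with \eqref{formal} is
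\[
 A^{m,c}_{\eta,\tau,\lambda}f:=-ic(\sigma\cdot\nabla)f+mc^2\sigma_3f,
\]
with the domain consisting of all $f\in\cH_\Gamma$ such that
\begin{equation}\label{tc}
 -ic(\sigma\cdot\nu)(T_+f-T_-f)=\tfrac12\big(\eta\sigma_0+\tau\sigma_3+i\lambda(\sigma\cdot\nu)\sigma_3\big)(T_+f+T_-f).
\end{equation}

\subsection{Self-adjointness and essential spectrum}

Let $d:=\eta^2-\tau^2-\lambda^2$ and $I:=(-|m|c^2,|m|c^2)$; the interval $I$ is empty if $m=0$. The coupling is called \emph{critical} if $(\frac d4-c^2)^2=\lambda^2c^2$.

\begin{thm}[{\cite[Theorem~2.3]{BEHT}}]\label{main}
Assume Hypothesis~\ref{hyp}, and let $m,\eta,\tau,\lambda\in\R$ and $c>0$. Then $A:=A^{m,c}_{\eta,\tau,\lambda}$ is self-adjoint in $L^2(\R^2)$ and has the following properties.
\begin{itemize}
\item[(i)] If the coupling is not critical, then $\dom A\subset\cH^1_\Gamma$. If it is critical, then $\dom A\not\subset\cH^r_\Gamma$ for every $r>0$.
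\item[(ii)] One always has $\R\setminus I\subset\sess(A)$. Moreover:
\begin{itemize}
\item[(a)] If $d=4c^2$ and $\lambda\neq0$, then $\sess(A)=\sigma(A)=\R$.
\item[(b)] If $d=4c^2$ and $\lambda=0$, then $\sess(A)=(\R\setminus I)\cup\{-\frac\tau\eta mc^2\}$.
\item[(c)] If $d\neq4c^2$, then
\[
 \sess(A)\cap I=\overline{\big\{z_\pm(k):k\in\R,\ (d-4c^2)\big(\tfrac{\eta}{c^2}z_\pm(k)+\lambda k+\tau m\big)>0\big\}}\cap I,
\]
where
\begin{align*}
 z_\pm(k)&:=\frac{-\eta(\lambda k+\tau m)\pm\big|\frac{d}{4c^2}-1\big|\sqrt{P(k)}}{\frac{\eta^2}{c^2}+\big(\frac{d}{4c^2}-1\big)^2},\\
 P(k)&:=c^2(\tau k-\lambda m)^2+\big(\tfrac d4+c^2\big)^2(k^2+m^2).
\end{align*}
\end{itemize}
\end{itemize}
If $\Gamma$ is a straight line, then $\sigma(A)=\sess(A)$.
\end{thm}

In \cite{BEHT} the polynomial $P$ is written in expanded form. Note that
\[
 A^{m,c}_{\eta,\tau,\lambda}=cA^{mc,1}_{\eta/c,\tau/c,\lambda/c}.
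\]
The theorem is invariant under this scaling, with $k$ replaced by $ck$. Hence \emph{we assume $c=1$ from now on}. We write $A_\Gamma$ for $A$ and put $p:=\frac d4-1$, so that the coupling is critical if and only if $p=\pm\lambda$.

\section{Preliminaries}\label{sec_prelim}

\subsection{The free Dirac operator and a weighted estimate}

Let
\[
 D_0:=-i\sigma\cdot\nabla=-2i\begin{pmatrix}0&\partial\\ \bar\partial&0\end{pmatrix},\qquad D:=D_0+m\sigma_3 .
\]
The following facts are immediate from the Fourier transform. If $g\in L^2(\R^2)$ and the distribution $D_0g$, computed in the whole plane, lies in $L^2(\R^2)$, then $g\in H^1(\R^2)$ and $\|\nabla g\|=\|D_0g\|$. The free operator $A_0$, which acts as $D$ on $H^1(\R^2)$, is self-adjoint, has the core $C_0^\infty(\R^2)$, and satisfies $\sigma(A_0)=\R\setminus I$.

We shall use the bounded Lipschitz weights
\[
 \rho_\Gamma(x):=\min\{1,\dist(x,\Gamma)\},\qquad w_\Gamma(x):=\langle x\rangle^{-1}\rho_\Gamma(x).
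\]

\begin{lem}\label{lem_weight}
\begin{itemize}
\item[(i)] Let $\rho\geq0$ be a bounded Lipschitz function on $\R^2$ which vanishes on $\Gamma$, and let $f\in\cH_\Gamma$. Then $\rho f\in H^1(\R^2)$ and
\begin{equation}\label{caccioppoli}
 \|\rho\nabla f\|\leq\|\rho D_0f\|+2\big\||\nabla\rho|f\big\| .
\end{equation}
\item[(ii)] Multiplication by $w_\Gamma$ is compact from $\cH_\Gamma$ to $L^2(\R^2)$.
\end{itemize}
\end{lem}

\begin{proof}
The product rule $D_0(\rho f)=\rho D_0f-i(\sigma\cdot\nabla\rho)f$ holds in the whole plane if $\rho$ is replaced by $\max\{\rho-\varepsilon,0\}$, since this function vanishes near $\Gamma$. By dominated convergence, as $\varepsilon\searrow0$, it holds for $\rho$ itself. Therefore $\rho f\in H^1(\R^2)$ and
\[
 \|\nabla(\rho f)\|=\|D_0(\rho f)\|\leq\|\rho D_0f\|+\big\||\nabla\rho|f\big\| .
\]
In particular $f\in H^1_{\rm loc}(\R^2\setminus\Gamma)$, and \eqref{caccioppoli} follows from $\rho\,\partial_jf=\partial_j(\rho f)-(\partial_j\rho)f$.

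We have also shown that $\rho_\Gamma:\cH_\Gamma\to H^1(\R^2)$ is bounded. Since $\langle x\rangle^{-1}:H^1(\R^2)\to L^2(\R^2)$ is compact by Rellich's theorem, (ii) follows.
\end{proof}

\subsection{The straight line}\label{sec_line}

Let $\Sigma=\R\times\{0\}$, with $\gamma(s)=s$, and denote the points of the plane by $(s,t)$. Then $\Omega_\pm=\{\pm t>0\}$ and $\sigma\cdot\nu=-\sigma_2$. Write $f_k(t)$ for the Fourier transform of $f$ with respect to $s$. It turns $D$ into
\[
 D(k):=-i\sigma_2\frac{d}{dt}+k\sigma_1+m\sigma_3 .
\]
Thus $f\in L^2(\R^2)$ belongs to $\cH_\Sigma$ if and only if $f_k\in H^1(\R\setminus\{0\})$ for almost all $k$ and $\int\|D(k)f_k\|^2dk<\infty$. For $\psi\in H^1(\R\setminus\{0\})$ one has
\begin{equation}\label{1d}
 \|\psi'\|\leq\|D(k)\psi\|+(|k|+|m|)\|\psi\|,\qquad|\psi(0\pm)|^2\leq2\|\psi\|\|\psi'\| .
\end{equation}
The first inequality shows that the truncation of $f\in\cH_\Sigma$ to $|k|\leq n$ lies in $\cH^1_\Sigma$, so $\cH^1_\Sigma$ is dense in $\cH_\Sigma$. The two together give
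\[
 \int\langle k\rangle^{-1}|f_k(0\pm)|^2dk\leq C\|f\|^2_{\cH_\Sigma}.
\]
Hence the traces extend continuously to $T_\pm:\cH_\Sigma\to H^{-1/2}(\Sigma)$, and $T_\pm f$ has the Fourier transform $k\mapsto f_k(0\pm)$.

Put $[\psi]:=\psi(0+)-\psi(0-)$ and $\{\psi\}:=\frac12(\psi(0+)+\psi(0-))$. By \eqref{tc}, the Fourier transform turns $A_\Sigma$ into the direct integral $\int^\oplus A(k)\,dk$, where $A(k)$ acts as $D(k)$ on the functions $\psi\in H^1(\R\setminus\{0\})$ with
\begin{equation}\label{tc1}
 i\sigma_2[\psi]=F\{\psi\},\qquad F:=\eta\sigma_0+\tau\sigma_3+\lambda\sigma_1 .
\end{equation}
Let $Z$ be the set of all $z\in\R$ for which there is $k\in\R$ with
\begin{equation}\label{dispersion}
 z^2<k^2+m^2\quad\text{and}\quad p\sqrt{k^2+m^2-z^2}=\eta z+\lambda k+\tau m .
\end{equation}

\begin{prop}\label{prop_line}
The operator $A_\Sigma$ is self-adjoint, and the following holds.
\begin{itemize}
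\item[(i)] $\sigma(A_\Sigma)\cap I=\sess(A_\Sigma)\cap I=\overline Z\cap I$.
\item[(ii)] If $p^2\neq\lambda^2$, then $\dom A_\Sigma\subset\cH^1_\Sigma$. If $p^2=\lambda^2$, then some element of $\dom A_\Sigma$ belongs to none of the spaces $\cH^r_\Sigma$, $r>0$.
\end{itemize}
\end{prop}

\begin{proof}
Testing with $C_0^\infty(\R\setminus\{0\})$ shows that $A(k)^*$ acts as $D(k)$ on a subspace of $H^1(\R\setminus\{0\})$. For $\psi\in\dom A(k)$ and $\varphi\in H^1(\R\setminus\{0\})$, integration by parts gives
\begin{align*}
 (D(k)\psi,\varphi)-(\psi,D(k)\varphi)
 &=\big(i\sigma_2[\psi],\{\varphi\}\big)_{\C^2}-\big(\{\psi\},i\sigma_2[\varphi]\big)_{\C^2}\\
 &=\big(\{\psi\},F\{\varphi\}-i\sigma_2[\varphi]\big)_{\C^2}.
\end{align*}
As $\{\psi\}$ can be any vector, $A(k)$ is self-adjoint. The family $A(k)=A(0)+k\sigma_1$ is norm resolvent continuous. Its direct integral $A_\Sigma$ is therefore self-adjoint \cite[Theorem~XIII.85]{RS4}.

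(i) Let $z\in\R$ with $z^2<k^2+m^2$, and put
\[
 \omega:=\sqrt{k^2+m^2-z^2},\quad Q:=\frac{z\sigma_0+k\sigma_1+m\sigma_3}{2\omega},\quad G(t):=\big(Q+\tfrac i2\sgn(t)\sigma_2\big)e^{-\omega|t|}.
\]
Since $(D(k)-z)(D(k)+z)=-\frac{d^2}{dt^2}+\omega^2$, the equation $(D(k)-z)\psi=g$ has a unique solution $\psi_0\in H^1(\R)$ for each $g\in L^2(\R)$. For $t\neq0$ we have $G=(D(k)+z)\frac{e^{-\omega|t|}}{2\omega}$ and hence $(D(k)-z)G=0$. Moreover, $[G]=i\sigma_2$ is invertible and $\{G\}=Q$. The solutions in $H^1(\R\setminus\{0\})$ are thus exactly the functions $\psi_0+G\xi$ with $\xi\in\C^2$, and for them \eqref{tc1} reads
\[
 (\sigma_0+FQ)\xi=-F\psi_0(0).
\]
From $\det F=d$ and $\det Q=-\frac14$ we get
\[
 \det(\sigma_0+FQ)=1+\tr(FQ)-\frac d4=\frac{\eta z+\lambda k+\tau m}{\omega}-p .
\]
So $z$ is an eigenvalue of $A(k)$ if \eqref{dispersion} holds, and $A(k)-z$ is bijective otherwise.

If $z\in I\setminus\overline Z$, then the distance from $z$ to $\sigma(A(k))$ is bounded below uniformly in $k$, and so $z\notin\sigma(A_\Sigma)$. If $z\in Z$, choose $k_0$ and a normalized $\psi\in\ker(A(k_0)-z)$. The functions with Fourier transforms $\sqrt n\,1_{[k_0,k_0+1/n]}(k)\psi$ form a singular sequence for $A_\Sigma$ at $z$. Hence $\overline Z\subset\sess(A_\Sigma)$.

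(ii) The domain does not depend on $m$, so let $m=0$. For $k\neq0$ the unitary dilation $(S_k\psi)(t):=|k|^{1/2}\psi(|k|t)$ satisfies
\[
 A(k)S_k=|k|S_kA(\sgn k).
\]
By the proof of (i), zero is an eigenvalue of $A(\pm1)$ if $p=\pm\lambda$, and $A(\pm1)$ has a bounded inverse otherwise.

If $p^2\neq\lambda^2$, it follows that $|k|\|\psi\|\leq C\|A(k)\psi\|$ for all $k$ and $\psi\in\dom A(k)$. Together with \eqref{1d} this gives $\dom A_\Sigma\subset\cH^1_\Sigma$.

If $p=\pm\lambda$, take $0\neq\psi\in\ker A(\pm1)$ and define $f$ by $f_k:=|k|^{-1/2}(\log|k|)^{-1}S_k\psi$ for $\pm k>2$ and $f_k:=0$ otherwise. Then $f\in\ker A_\Sigma$, but $\int|k|^{2r}\|f_k\|^2dk=\infty$ for every $r>0$. Hence $f\notin\cH^r_\Sigma$.
\end{proof}

\subsection{Almost conformal coordinates}

Return to a general curve $\Gamma$ and define
\[
 \Phi(s,t):=\gamma(s)+it\dot\gamma(s)-\tfrac12t^2\ddot\gamma(s).
\]
Differentiation yields
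\begin{equation}\label{dbar}
 \bar\partial\Phi(s,t)=-\tfrac14t^2\dddot\gamma(s),\qquad\partial\Phi(s,0)=\dot\gamma(s).
\end{equation}
On the half-planes $\pm s\geq M$ the map $\Phi$ is the rigid motion $\gamma(\pm M)+e_\pm(s\mp M+it)$.

We shall pass between $\Sigma$ and $\Gamma$ in both directions. To do this in one step, let
\[
 (X,Y,\Psi)\quad\text{stand for either}\quad(\Sigma,\Gamma,\Phi)\quad\text{or}\quad(\Gamma,\Sigma,\Phi^{-1}),
\]
and put $a:=\partial\Psi$ and $b:=\bar\partial\Psi$.

\begin{lem}\label{lem_chart}
There are open sets $U_\Sigma\supset\Sigma$ and $U_\Gamma\supset\Gamma$ such that $\Phi:U_\Sigma\to U_\Gamma$ is a diffeomorphism which maps $U_\Sigma\cap\{\pm t>0\}$ into $\Omega_\pm$. There are also smooth functions $\chi_\Sigma,\chi_\Gamma:\R^2\to[0,1]$ such that, for both choices of $(X,Y,\Psi)$:
\begin{itemize}
\item[(i)] $\supp\chi_X\subset U_X$, $\chi_X=1$ on $X$, $\chi_X=\chi_Y\circ\Psi$ on $U_X$, and $|\nabla\chi_X|\leq Cw_X$.
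\item[(ii)] On $X$ one has $|a|=1$ and $\nu_Y\circ\Psi=a\nu_X$.
\item[(iii)] On $\supp\chi_X$ the first and second derivatives of $\Psi$ are bounded, the Jacobian $|a|^2-|b|^2$ has a positive lower bound, and
\begin{equation}\label{ab}
 |b|\leq C(w_Y\circ\Psi)^2,\qquad|\partial b|+\big||a|^2-1\big|\leq C\,w_Y\circ\Psi .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Let $W_\varepsilon:=\{|t|<\varepsilon\langle s\rangle\}$. The Jacobian $J$ of $\Phi$ equals $1$ on $\Sigma$ and for $|s|\geq M$, so $J\geq\frac12$ on $W_\varepsilon$ for small $\varepsilon$. Note also that $|\Phi(x)|/|x|\to1$ as $x\to\infty$ in $W_1$.

Suppose that $\Phi$ is injective on none of the sets $W_\varepsilon$, and pick $x_n\neq y_n$ in $W_{1/n}$ with $\Phi(x_n)=\Phi(y_n)$. Along a subsequence, either both sequences converge or both tend to infinity. In the first case the limits lie on $\Sigma$ and coincide because $\gamma$ is injective. This contradicts the inverse function theorem. In the second case we may assume that each sequence stays in one of the half-planes $\pm s\geq M$; the direction of its image then tends to $\pm e_\pm$. Since $e_+\neq-e_-$, both sequences lie in the same half-plane. But there $\Phi$ is injective, which is again a contradiction.

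Thus, for a small $\varepsilon$, $\Phi$ is a diffeomorphism of $U_\Sigma:=W_\varepsilon$ onto an open set $U_\Gamma$. The images of the connected sets $U_\Sigma\cap\{\pm t>0\}$ avoid $\Gamma=\Phi(\Sigma)$, and they lie in $\Omega_\pm$ because $\partial_t\Phi(s,0)=-\nu$.

Choose $\chi_0\in C_0^\infty((-\varepsilon,\varepsilon);[0,1])$ equal to $1$ near $0$. Set $\chi_\Sigma(s,t):=\chi_0(t/\langle s\rangle)$ and $\chi_\Gamma:=\chi_\Sigma\circ\Phi^{-1}$. The set $\Phi(\supp\chi_\Sigma)$ is closed, so $\chi_\Gamma$ extends smoothly by zero. The gradient of $\chi_X$ is $\mathcal O(\langle x\rangle^{-1})$ and vanishes within a fixed positive distance from $X$. This proves (i).

For $\Psi=\Phi^{-1}$ one has $a=(\overline{\partial\Phi}/J)\circ\Psi$ and $b=-(\bar\partial\Phi/J)\circ\Psi$. Hence \eqref{dbar} implies (ii), and it shows that in both cases $b$ and $\nabla b$ vanish on $X$. Outside a compact subset of $\supp\chi_X$ the map $\Psi$ is locally a rigid motion, so that $b=0$ and $|a|=1$ there. On this compact subset $w_Y\circ\Psi$ is comparable to $\dist(\cdot,X)$. Now (iii) follows from Taylor's formula.
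\end{proof}

\subsection{Transplantation}

For $f\in L^2(\R^2)$ define
\[
 Ef:=\chi_X\,B\,(f\circ\Psi),\qquad B:=\begin{pmatrix}1&0\\0&\overline a\end{pmatrix},
\]
extended by zero outside $U_X$. Let $E'$ and $B'$ be the corresponding objects with $X$ and $Y$ interchanged. By Lemma~\ref{lem_chart}, $E$ is bounded in $L^2(\R^2)$ and in $H^1(\R^2)$, and hence by interpolation in $H^r(\R^2)$ for $0\leq r\leq1$. Since $\Psi$ respects the two sides of the curves,
\begin{equation}\label{sobolev}
 E:\cH^r_Y\to\cH^r_X\quad\text{is bounded for }0\leq r\leq1 .
\end{equation}
As $|a|$ is bounded below on $\supp\chi_X$, we also have
\begin{equation}\label{lower}
 \|\chi_Yf\|\leq C\|Ef\| .
\end{equation}
On the curves, $B$ is smooth, unitary, and constant on each end. There, by Lemma~\ref{lem_chart}\,(ii),
\begin{equation}\label{frame}
 B'=B^*,\qquad B^*(\sigma\cdot\nu_X)B=\sigma\cdot\nu_Y,\qquad B^*\sigma_3B=\sigma_3 .
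\end{equation}

The next proposition is the main step of the proof.

\begin{prop}\label{prop_E}
The map $E:\cH_Y\to\cH_X$ is bounded. For all $f\in\cH_Y$ one has $f-E'Ef\in\cH^1_Y$ and
\begin{equation}\label{key}
 \|DEf-EDf\|\leq C\big(\|w_Yf\|+\|w_YDf\|\big).
\end{equation}
\end{prop}

\begin{proof}
Write $f=(u,v)^\top$ and $w=w_Y$, and recall that $f\in H^1_{\rm loc}(\R^2\setminus Y)$. Away from the curve, the chain rule and $\bar\partial a=\partial b$ give
\begin{align*}
 \bar\partial(u\circ\Psi)&=\overline a\,(\bar\partial u)\circ\Psi+b\,(\partial u)\circ\Psi,\\
 \partial(\overline a\;v\circ\Psi)&=|a|^2(\partial v)\circ\Psi+\overline{ab}\,(\bar\partial v)\circ\Psi+\overline{\partial b}\;v\circ\Psi .
\end{align*}
Since $B$ commutes with $\sigma_3$, we obtain
\begin{equation}\label{commutator}
\begin{split}
 DEf-EDf={}&-2i\chi_X\begin{pmatrix}(|a|^2-1)(\partial v)\circ\Psi+\overline{ab}\,(\bar\partial v)\circ\Psi+\overline{\partial b}\;v\circ\Psi\\ b\,(\partial u)\circ\Psi\end{pmatrix}\\
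 &-i(\sigma\cdot\nabla\chi_X)B(f\circ\Psi).
\end{split}
\end{equation}
Now $2|\partial v|\leq|D_0f|$, and Lemma~\ref{lem_chart} shows that
\[
 \|DEf-EDf\|\leq C\big(\|wf\|+\|wD_0f\|+\|w^2\nabla f\|\big).
\]
Apply \eqref{caccioppoli} with $\rho=w^2$. Since $w^2+|\nabla(w^2)|\leq Cw$, the last term is controlled by the first two. This proves \eqref{key}, and with it the boundedness of $E:\cH_Y\to\cH_X$.

Finally, $f-E'Ef=Nf$ with the matrix function $N=\sigma_0-\chi_Y^2B'(B\circ\Psi^{-1})$. This function is bounded and Lipschitz, and it vanishes on $Y$ by \eqref{frame}. Hence $|N|\leq C\rho_Y$, and \eqref{caccioppoli} with $\rho=\rho_Y$ gives $Nf\in\cH^1_Y$.
\end{proof}

\begin{remark}
In the usual parallel coordinates $\gamma+it\dot\gamma$ the function $b$ vanishes only to first order. The error then contains $\|w\nabla f\|$, which Lemma~\ref{lem_weight} bounds but does not force to tend to zero along singular sequences. This is the reason for the quadratic term in $\Phi$.
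\end{remark}

We now transfer the traces and the boundary form
\[
 \fb_X(f,g):=(Df,g)-(f,Dg),\qquad f,g\in\cH_X .
\]

\begin{cor}\label{cor_trace}
The space $\cH^1_\Gamma$ is dense in $\cH_\Gamma$, and the traces extend to bounded maps $T_\pm:\cH_\Gamma\to H^{-1/2}(\Gamma)$. For $f,g\in\cH_Y$ and $h\in\cH_X$ one has
\begin{gather}
 f\in\dom A_Y\quad\text{if and only if}\quad Ef\in\dom A_X,\label{domains}\\
 \fb_X(Ef,Eg)=\fb_Y(f,g),\qquad\fb_X(h,Eg)=\fb_Y(E'h,g).\label{forms}
\end{gather}
\end{cor}

\begin{proof}
First let $(X,Y)=(\Sigma,\Gamma)$ and $f\in\cH_\Gamma$. By Section~\ref{sec_line} there are $h_n\in\cH^1_\Sigma$ with $h_n\to Ef$ in $\cH_\Sigma$. The functions $E'h_n+(f-E'Ef)$ lie in $\cH^1_\Gamma$ and converge to $f$ in $\cH_\Gamma$. This proves the density. On $\cH^1_\Gamma$ we have $T_\pm f=B^*T_\pm Ef$. The right-hand side is a bounded map from $\cH_\Gamma$ to $H^{-1/2}$ and provides the extension.

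For both choices of $(X,Y)$, the identity $T_\pm Ef=BT_\pm f$ now extends by continuity from $\cH^1_Y$ to $\cH_Y$. In view of \eqref{frame} and \eqref{tc}, this gives \eqref{domains}. On $\cH^1_X$, Green's formula reads
\[
 \fb_X(f,g)=-i\int_\R\Big[\big((\sigma\cdot\nu_X)T_+f,T_+g\big)_{\C^2}-\big((\sigma\cdot\nu_X)T_-f,T_-g\big)_{\C^2}\Big]ds,
\]
and likewise on $\cH^1_Y$. Hence \eqref{frame} implies \eqref{forms} for $f,g\in\cH^1_Y$ and $h\in\cH^1_X$. The general case follows by density.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_proof}

In the first two subsections we take $(X,Y)=(\Sigma,\Gamma)$, so that $E:\cH_\Gamma\to\cH_\Sigma$ and $E':\cH_\Sigma\to\cH_\Gamma$.

\subsection{Self-adjointness}

If $f,g\in\dom A_\Gamma$, then $Ef,Eg\in\dom A_\Sigma$, and so $\fb_\Gamma(f,g)=\fb_\Sigma(Ef,Eg)=0$. Thus $A_\Gamma$ is symmetric.

Let $g\in\dom A_\Gamma^*$. Testing with $C_0^\infty(\R^2\setminus\Gamma)$ shows that $g\in\cH_\Gamma$ and $A_\Gamma^*g=Dg$. For every $h\in\dom A_\Sigma$ we have $E'h\in\dom A_\Gamma$, and therefore
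\[
 \fb_\Sigma(h,Eg)=\fb_\Gamma(E'h,g)=0 .
\]
Hence $Eg\in\dom A_\Sigma^*=\dom A_\Sigma$, and \eqref{domains} gives $g\in\dom A_\Gamma$.

\subsection{Sobolev regularity}

Let $0<r\leq1$ and $f\in\cH_\Gamma$. By \eqref{sobolev} and $f-E'Ef\in\cH^1_\Gamma$, we have $f\in\cH^r_\Gamma$ if and only if $Ef\in\cH^r_\Sigma$. The same holds with the two curves interchanged. Together with \eqref{domains} this shows that
\[
 \dom A_\Gamma\subset\cH^r_\Gamma\quad\text{if and only if}\quad\dom A_\Sigma\subset\cH^r_\Sigma .
\]
Since these spaces decrease with $r$, item (i) follows from Proposition~\ref{prop_line}\,(ii).

\subsection{Essential spectrum}

Let $z\in\R\setminus I=\sigma(A_0)$, and choose normalized $f_n\in C_0^\infty(\R^2)$ with $(D-z)f_n\to0$. The set $\R^2\setminus\Gamma$ contains arbitrarily large discs outside every compact set, so we can translate the $f_n$ to have disjoint supports in $\R^2\setminus\Gamma$. They then form a singular sequence for $A_\Gamma$. Thus $\R\setminus I\subset\sess(A_\Gamma)$, and the same is true for $\Sigma$.

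Next, let $(X,Y)$ be either of the two pairs, and let $z\in I\cap\sess(A_Y)$ with a singular sequence $(f_n)$. We claim that $(Ef_n)$, after normalization, is a singular sequence for $A_X$. Clearly $Ef_n\in\dom A_X$ and $Ef_n\rightharpoonup0$. Since $Df_n-zf_n\to0$, we have $f_n\rightharpoonup0$ in $\cH_Y$. By Lemma~\ref{lem_weight}\,(ii), $w_Yf_n\to0$, and hence also $w_YDf_n\to0$. Now \eqref{key} yields
\[
 (A_X-z)Ef_n=E(A_Y-z)f_n+(DEf_n-EDf_n)\to0 .
\]
It remains to bound $\|Ef_n\|$ from below. By Lemma~\ref{lem_weight}\,(i) we have $(1-\chi_Y)f_n\in H^1(\R^2)$, and since $|\nabla\chi_Y|\leq Cw_Y$,
\[
 (A_0-z)(1-\chi_Y)f_n=(1-\chi_Y)(A_Y-z)f_n+i(\sigma\cdot\nabla\chi_Y)f_n\to0 .
\]
As $z\notin\sigma(A_0)$, this forces $(1-\chi_Y)f_n\to0$. So $\|\chi_Yf_n\|\to1$, and \eqref{lower} proves the claim. With Proposition~\ref{prop_line}\,(i) we conclude that
\begin{equation}\label{result}
 \sess(A_\Gamma)=\sess(A_\Sigma)=\sigma(A_\Sigma)=(\R\setminus I)\cup(\overline Z\cap I).
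\end{equation}

To obtain item (ii) we solve \eqref{dispersion}.

(a) If $p=0$ and $\lambda\neq0$, then every $z\in I$ satisfies \eqref{dispersion} with $k=-(\eta z+\tau m)/\lambda$.

(b) If $p=\lambda=0$, then $\eta^2=4+\tau^2>0$ and $Z=\{-\tau m/\eta\}$.

(c) If $p\neq0$, then \eqref{dispersion} is equivalent to
\[
 p^2(k^2+m^2-z^2)=(\eta z+\lambda k+\tau m)^2\quad\text{and}\quad p(\eta z+\lambda k+\tau m)>0 .
\]
Because $\eta^2+p^2=\tau^2+\lambda^2+(\frac d4+1)^2$, we have
\[
 (\eta^2+p^2)(k^2+m^2)-(\lambda k+\tau m)^2=P(k).
\]
Hence the roots of the quadratic equation are $z_\pm(k)$, and $Z$ is the set whose closure appears in (ii)(c).

Finally, if $\Gamma$ is a straight line, then $\Phi$ is a rigid motion of the whole plane, and we may take $\chi_\Sigma=\chi_\Gamma=1$. Then $E$ is unitary and the right-hand side of \eqref{commutator} vanishes. So $A_\Gamma$ is unitarily equivalent to $A_\Sigma$, and \eqref{result} gives $\sigma(A_\Gamma)=\sess(A_\Gamma)$. \qed

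\end{document}
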